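\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Large Multiset-Union-Free Families\\ from Graphs of High Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}{\mathcal}
\newcommand{\Expt}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Families $\m{F}_1,\ldots,\m{F}_T$ of subsets of an $n$-element set are multiset-union-free if a choice of one member from each can always be recovered from the multiset union of the chosen sets. Such families are the zero-error codes for the $T$-user binary adder channel. We construct pairs with $|\m{F}_1||\m{F}_2|\geq 2^{1.3204n}$, improving the exponents $1.3178$ of Mattas and \"Osterg{\aa}rd, $1.3184$ of Balogh et al., and $1.3186$ of Yu. The construction places copies of a short code on the edges of a regular graph of high girth. It also improves the known lower bounds for three and for five families.
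\end{abstract}

\section{Introduction}\label{sec:intro}

Identify each subset of $[n]=\{1,\ldots,n\}$ with its characteristic vector, so that multiset union becomes addition in $\mathbb{Z}^n$. Families $\m{F}_1,\ldots,\m{F}_T\subseteq\{0,1\}^n$ are \textit{multiset-union-free} if the $|\m{F}_1|\cdots|\m{F}_T|$ sums
\[
x_1+\cdots+x_T,\qquad x_j\in\m{F}_j,
\]
are all different. A tuple $(R_1,\ldots,R_T)$ is \textit{admissible} if there is a sequence of such families, with $n\to\infty$, for which $|\m{F}_j|\geq 2^{n(R_j-o(1))}$ for every $j$. The admissible tuples form the zero-error capacity region of the $T$-user binary adder channel. Let $C_T$ be the supremum of $R_1+\cdots+R_T$ over this region. We seek lower bounds on $C_T$, mainly in the classical case $T=2$. Logarithms are to base $2$.

The problem goes back to Lindstr\"om~\cite{Lindstrom69}. Products of the pair $\{00,01,10\}$, $\{00,11\}$ give $C_2\geq\frac12\log 6>1.2924$, and an entropy argument gives $C_2\leq\frac32$. The upper bound was first improved for $R_1$ close to $1$, by Urbanke and Li~\cite{UL98}, Ordentlich and Shayevitz~\cite{OS}, and Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN18}. Zhang~\cite{Zhang} recently proved that $C_2<\frac32$.

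The lower bound was raised to $1.30366$ by Coebergh van den Braak and van Tilborg~\cite{BT85} in 1985. After further steps~\cite{AB99,UL98}, Mattas and \"Osterg{\aa}rd~\cite{MO05} reached $\frac16\log 240\approx 1.31781$ in 2005, with a pair of sizes $15$ and $16$ on six elements. This remained the record until Balogh, Nguyen, \"Osterg{\aa}rd, White and Wigal~\cite{BNOWW} obtained $1.31844$ by gluing a power of one of these families to its complement. A weighted version of their gluing, and a refinement of Zhang's argument, give the best published bounds.

\begin{theorem}[Yu~\cite{Yu}]\label{thm:yu}
$1.31863<C_2<1.48007$.
\end{theorem}

We give a more efficient way to build long codes from a short one. Let $\m{H}_1,\ldots,\m{H}_T\subseteq\{0,1\}^k$ be nonempty and multiset-union-free, where $T\geq2$. A member of $\m{H}_1$ is \textit{unpaired} if its complement is not in $\m{H}_1$. Given $w\in\mathbb{Z}^k$, the \textit{weight} of a vector $x$ is $w(x)=\sum_i w_ix_i$. We call $(\m{H}_1,\ldots,\m{H}_T,w)$ a \textit{seed} if the following two conditions hold.
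\begin{enumerate}
\item[(i)] $\m{H}_1$ has unpaired members, they all have the same weight $\omega$, and the \textit{gap} $g=\sum_i w_i-2\omega$ is positive.
\item[(ii)] The weight is constant on each of $\m{H}_3,\ldots,\m{H}_T$. (This is vacuous for $T=2$.)
\end{enumerate}
Let $s$ be the fraction of the members of $\m{H}_1$ that are unpaired. For an integer $D\geq 2+1/s$, put
\begin{align}
\Phi_D(s)&= s(D-1)\left(\frac{(D-1)^2}{(D-1)^2-1-1/s}\right)^{D/2-1},\label{eq:Phi}\\
\rho_D&=\max_{t\in\mathbb{Z}}\ \Pr\big(t\leq w(B_1)+\cdots+w(B_D)<t+g\big),\label{eq:rho}
\end{align}
where $B_1,\ldots,B_D$ are independent and uniform on $\m{H}_2$. We prove the following.

\begin{theorem}\label{thm:main}
For every seed and every integer $D\geq 2+1/s$, the tuple
\begin{align*}
R_1&=\frac1k\Big(\log|\m{H}_1|+\frac2D\log\Phi_D(s)\Big),\\
R_2&=\frac1k\Big(\log|\m{H}_2|+\frac2D\log\rho_D\Big),\\
R_j&=\frac1k\log|\m{H}_j|\qquad(3\leq j\leq T)
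\end{align*}
is admissible.
\end{theorem}

The quantity $\Phi_D(s)$ grows linearly in $D$, whereas $\rho_D=\Omega(D^{-1/2})$ by Chebyshev's inequality. For large $D$ the first family therefore gains more than the second loses. The short codes behind the current records for $T=2,3,5$ all become seeds under suitable weights, and this gives new bounds.

\begin{corollary}\label{cor:numbers}
The pair $(0.66694,\,0.65349)$ is admissible, and so
\[
C_2>1.3204 .
\]
Moreover, $C_3>1.5423$ and $C_5>1.9060$.
\end{corollary}

Table~\ref{tab} compares these with the best earlier bounds known to us. For $T=2$, the gain over the Mattas--\"Osterg{\aa}rd pair is more than three times the gain in Theorem~\ref{thm:yu}. The result does not determine $C_2$, and most of the gap in Theorem~\ref{thm:yu} remains. Nor does it improve the value $R_2=0.2563$ known to be admissible at $R_1=1$~\cite{Wiman}.

\begin{table}[htbp]
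\centering
\begin{tabular}{c|c|c|c}
$T$ & short code & previous bound & Corollary~\ref{cor:numbers}\\ \hline
$2$ & $1.3178$ & $1.3186$ \cite{Yu} & $1.3204$\\
$3$ & $1.5381$ & $1.5395$ \cite{BNOWW} & $1.5423$\\
$5$ & $1.8962$ & $1.8970$ \cite{BNOWW} & $1.9060$
\end{tabular}
\caption{Lower bounds on $C_T$, rounded down.}\label{tab}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Graphs are finite and simple. For a graph $G=(V,E)$ and $X\subseteq E$, let $\deg_X(v)$ be the number of edges of $X$ at the vertex $v$. We call $(\deg_X(v))_{v\in V}$ the \textit{degree vector} of $X$. We also write
\[
\beta(m)=2^{-m}\binom{m}{\lfloor m/2\rfloor}.
\]

\subsection{Motivation}

Austrin, Kaski, Koivisto and Nederlof made the following observation in their work on the Subset Sum problem.

\begin{proposition}[\cite{AKKN15}]\label{prop:linear}
If some linear map $L$ is injective on $\m{F}_1$ and constant on $\m{F}_2$, then $\m{F}_1,\m{F}_2$ are multiset-union-free.
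\end{proposition}
\begin{proof}
The sum $x_1+x_2$ determines $Lx_1$, hence $x_1$, hence $x_2$.
\end{proof}

For example, split $2m$ coordinates into $m$ blocks of length two. Let $\m{F}_2$ consist of the vectors with $\lfloor m/2\rfloor$ blocks equal to $11$ and all other blocks equal to $00$. To form a member of $\m{F}_1$, choose a set $S$ of blocks and fill each block outside $S$ with $01$ or $10$. Then choose $0\leq j\leq|S|$, and write $11$ in the first $j$ blocks of $S$ and $00$ in the rest. Let $L$ record the difference of the two bits in each block, together with the total number of ones. Proposition~\ref{prop:linear} applies, and
\[
|\m{F}_1||\m{F}_2|=6^m\Big(1+\frac m3\Big)\beta(m).
\]
For $m=24$ this recovers the sum rate $1.30366$ of~\cite{BT85}. One linear equation has cost the second family a factor of order $\sqrt m$, and has earned the first family a factor of order $m$.

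We change this example in two ways. First, we let each block take part in two equations. The blocks become the edges of a $D$-regular graph, with one equation at each vertex. The two lemmas below show that an equation still earns a factor of order $D$ and costs a factor of order $\sqrt D$, while there is now one equation for every $D/2$ blocks. This nearly doubles the gain per block.

Second, we allow better codes inside the blocks. As noted in~\cite{BNOWW}, the family $\m{H}_1$ can always be replaced by the family of its complements. In~\cite{BNOWW,Yu} this choice is made once for the whole vector, which gains at most a factor of two. We make it separately in each block. The sum then still reveals which blocks hold an unpaired member or the complement of one, and these blocks play the role of the set $S$ above.

\subsection{A Lemma on Degree Vectors}

For $S\subseteq E$, let $N(S)$ be the number of different degree vectors among the subsets $X\subseteq S$. This count replaces the $|S|+1$ choices of $j$ in the example. The next lemma is proved in Section~\ref{sec:degrees}.

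\begin{lemma}\label{lem:degrees}
Let $0<s\leq1$ and $D\geq 2+1/s$. Let $G=(V,E)$ run through any sequence of $D$-regular graphs whose girth tends to infinity, and let $S\subseteq E$ contain each edge independently with probability $s$. Then
\[
\Expt\,N(S)\geq\big(\Phi_D(s)-o(1)\big)^{|V|}.
\]
\end{lemma}

\subsection{A Lemma on Edge Labellings}

Let $\Omega$ be a finite set, and let $K\subseteq\Omega^D$ be nonempty and closed under permutations of the $D$ coordinates. A \textit{$K$-labelling} of a $D$-regular graph is a map $E\to\Omega$ such that, at every vertex, the labels of the $D$ incident edges form a tuple in $K$. A uniformly random labelling satisfies the condition at one given vertex with probability $\rho=|K|/|\Omega|^D$. In Section~\ref{sec:labellings} we show that, on suitable graphs, these conditions together cost essentially no more than if they were independent.

\begin{lemma}\label{lem:labellings}
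For $D\geq3$ and $\Omega,K,\rho$ as above, there is a sequence of $D$-regular graphs $G=(V,E)$, with girth tending to infinity, that have at least
\[
|\Omega|^{|E|}\big(\rho-o(1)\big)^{|V|}
\]
$K$-labellings.
\end{lemma}

\subsection{Putting the Pieces Together}

Fix a seed and an integer $D\geq2+1/s$. Let $\overline{\m{H}}_1$ be the family of complements of the members of $\m{H}_1$. Complementation negates differences, so $\m{H}_1$ and $\overline{\m{H}}_1$ have the same set of pairwise differences. Being multiset-union-free depends only on the difference sets of the families. Hence $\overline{\m{H}}_1,\m{H}_2,\ldots,\m{H}_T$ are also multiset-union-free. Put
\[
\m{M}=\m{H}_1\setminus\overline{\m{H}}_1,\qquad \m{P}=\overline{\m{H}}_1\setminus\m{H}_1 .
\]
Thus $\m{M}$ consists of the unpaired members and $\m{P}$ of their complements. Both have size $s|\m{H}_1|$. By (i), the weight equals $\omega$ on $\m{M}$ and $\omega+g$ on $\m{P}$.

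Let $t$ attain the maximum in~\eqref{eq:rho}. Take $\Omega=\m{H}_2$, and let $K$ consist of the $D$-tuples whose total weight lies in $[t,t+g)$. Let $G=(V,E)$ run through the graphs given by Lemma~\ref{lem:labellings}. Our vectors have length $n=k|E|$, with one block of length $k$ for each edge.

For every $S\subseteq E$, fix a collection $\m{X}_S$ of $N(S)$ subsets of $S$ with pairwise different degree vectors. For $a\in(\m{H}_1\cup\overline{\m{H}}_1)^E$ write
\[
S(a)=\{e: a_e\in\m{M}\cup\m{P}\},\qquad X(a)=\{e:a_e\in\m{P}\}.
\]
Define
\begin{align*}
\m{F}_1&=\{a\in(\m{H}_1\cup\overline{\m{H}}_1)^E:\ X(a)\in\m{X}_{S(a)}\},\\
\m{F}_2&=\{b\in\m{H}_2^E:\ b\text{ is a $K$-labelling}\},\\
\m{F}_j&=\m{H}_j^E\qquad(3\leq j\leq T).
\end{align*}

We claim that these families are multiset-union-free. Suppose that two tuples in $\m{F}_1\times\cdots\times\m{F}_T$ have the same sum. Call their first entries $a,a'$ and their second entries $b,b'$. For each edge $e$ let
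\[
\delta_e=\mathbf{1}[e\in X(a)]-\mathbf{1}[e\in X(a')].
\]
Every edge is of one of two kinds.
\begin{enumerate}
\item[(a)] The blocks $a_e,a'_e$ both lie in $\m{H}_1$, or both lie in $\overline{\m{H}}_1$. Then the two tuples agree on block $e$ in all $T$ entries, because the corresponding short families are multiset-union-free. In particular $\delta_e=0$.
\item[(b)] One of $a_e,a'_e$ lies in $\m{M}$ and the other in $\m{P}$. Then $e\in S(a)\cap S(a')$ and $\delta_e=\pm1$.
\end{enumerate}
It follows that $S(a)=S(a')$, and that $w(a_e)-w(a'_e)=g\delta_e$ for every $e$. Now compare the weights of the two sums on block $e$. By (ii), the entries from $\m{F}_3,\ldots,\m{F}_T$ contribute equally to both, so
\[
w(b'_e)-w(b_e)=g\delta_e .
\]
Adding this over the edges at a vertex $v$ gives
\[
\sum_{e\ni v}w(b'_e)-\sum_{e\ni v}w(b_e)=g\big(\deg_{X(a)}(v)-\deg_{X(a')}(v)\big).
\]
Both sums on the left lie in $[t,t+g)$, and the right side is a multiple of $g$. Hence both sides vanish. So $X(a)$ and $X(a')$ have the same degree vector. Since both belong to $\m{X}_{S(a)}$, they are equal. Every edge is therefore of kind (a), and the two tuples coincide. This proves the claim.

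It remains to count. Once $S(a)=S$ and $X(a)$ are fixed, there are $s|\m{H}_1|$ choices for each block in $S$ and $(1-s)|\m{H}_1|$ choices for each block outside $S$. By Lemma~\ref{lem:degrees},
\[
|\m{F}_1|=|\m{H}_1|^{|E|}\sum_{S\subseteq E}s^{|S|}(1-s)^{|E\setminus S|}N(S)\geq|\m{H}_1|^{|E|}\big(\Phi_D(s)-o(1)\big)^{|V|}.
\]
By Lemma~\ref{lem:labellings},
\[
|\m{F}_2|\geq|\m{H}_2|^{|E|}\big(\rho_D-o(1)\big)^{|V|}.
\]
Take logarithms, divide by $n=k|E|$, and use $|V|=2|E|/D$. This gives the rates in Theorem~\ref{thm:main}. \qed

\section{Proof of Lemma~\ref{lem:degrees}}\label{sec:degrees}

We compare degree vectors with forests. Stanley~\cite{Stanley80} showed that the forests of a graph are equinumerous with the out-degree vectors of its orientations; see also~\cite{KW81}. We need only the following standard inequality, whose proof we include.

\begin{proposition}\label{prop:sums}
Let $u_1,\ldots,u_m$ be vectors in a real vector space. The number of different sums $\sum_{i\in I}u_i$, with $I\subseteq[m]$, is at least the number of sets $I\subseteq[m]$ for which $(u_i)_{i\in I}$ is linearly independent.
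\end{proposition}
\begin{proof}
We use induction on $m$. For $m=0$ both numbers equal $1$. If $u_m=0$, deleting it changes neither number. Otherwise, let $\Sigma$ be the set of subset sums of $u_1,\ldots,u_{m-1}$, and let $\pi$ be the quotient map modulo $\mathbb{R}u_m$. The set of all subset sums is $\Sigma\cup(\Sigma+u_m)$. On every line parallel to $u_m$ that meets $\Sigma$, adding $u_m$ to the last point of $\Sigma$ gives a point outside $\Sigma$. Hence
\[
|\Sigma\cup(\Sigma+u_m)|\geq|\Sigma|+|\pi(\Sigma)|.
\]
By induction, $|\Sigma|$ is at least the number of independent sets $I$ with $m\notin I$. By induction applied to $\pi(u_1),\ldots,\pi(u_{m-1})$, the size of $\pi(\Sigma)$ is at least the number of independent sets $I$ with $m\in I$.
\end{proof}

Associate with each edge the vector in $\mathbb{R}^V$ that has ones at its two ends and zeros elsewhere. The subset sums of these vectors are the degree vectors. The vectors of a forest are linearly independent, as one sees by removing leaves one at a time. So $N(S)$ is at least the number of forests contained in $S$, and
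\begin{equation}\label{eq:forests}
\Expt\,N(S)\geq\sum_{F}s^{|F|},
\end{equation}
where $F$ ranges over the acyclic subsets of $E$.

This sum is an evaluation of the Tutte polynomial $\mathsf{T}_G$. If $G$ has $c$ connected components, then
\[
\mathsf{T}_G(x,1)=\sum_F(x-1)^{|V|-c-|F|}.
\]
Its growth on graphs of high girth is known.

\begin{theorem}[Bencs and Csikv\'ari~{\cite[Theorem 1.3]{BC}}]\label{thm:bc}
Let $D\geq3$ and $1\leq x\leq D-1$. Along any sequence of $D$-regular graphs $G=(V,E)$ whose girth tends to infinity,
\[
\mathsf{T}_G(x,1)^{1/|V|}\longrightarrow (D-1)\left(\frac{(D-1)^2}{(D-1)^2-x}\right)^{D/2-1}.
\]
\end{theorem}

Take $x=1+1/s$, which is at most $D-1$ by assumption. Since $s\leq1$,
\[
\sum_F s^{|F|}=s^{|V|-c}\,\mathsf{T}_G(x,1)\geq s^{|V|}\,\mathsf{T}_G(x,1)=\big(\Phi_D(s)+o(1)\big)^{|V|}.
\]
Together with~\eqref{eq:forests}, this proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:labellings}}\label{sec:labellings}

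We average over random covers of a fixed graph. This is the computation that relates graph covers to the Bethe approximation; see Vontobel~\cite{Vontobel}.

There are $D$-regular graphs of arbitrarily large girth~\cite{ES63}. Let $G_0=(V_0,E_0)$ be one of them, and let $m$ be a multiple of $|K|$. Define a random graph $G=(V,E)$ on $V=V_0\times[m]$ as follows. For each edge $uv\in E_0$, independently, join $\{u\}\times[m]$ to $\{v\}\times[m]$ by a uniformly random perfect matching. Then $G$ is $D$-regular and $|E|=m|E_0|$. A cycle of $G$ projects to a closed non-backtracking walk in $G_0$, and such a walk contains a cycle. So the girth of $G$ is always at least that of $G_0$.

Call an $m\times D$ array \textit{balanced} if its rows belong to $K$ and each member of $K$ occurs as a row exactly $m/|K|$ times. The number $Z$ of balanced arrays is the largest of at most $(m+1)^{|K|}$ multinomial coefficients whose sum is $|K|^m$. Thus
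\[
Z\geq(m+1)^{-|K|}|K|^m=(m+1)^{-|K|}\rho^m|\Omega|^{Dm}.
\]
Because $K$ is closed under permutations, all columns of all balanced arrays are rearrangements of one vector in $\Omega^m$.

A \textit{configuration} assigns to every $v\in V_0$ a balanced array, with columns indexed by the edges of $G_0$ at $v$. We read row $i$ of this array as the labels that the vertex $(v,i)$ proposes for its $D$ edges in $G$. The configuration is \textit{consistent} with $G$ if the two ends of every edge propose the same label. A consistent configuration defines a $K$-labelling of $G$, and different consistent configurations define different labellings.

Fix a configuration and an edge $uv\in E_0$. The random matching carries the column of $u$ indexed by $uv$ to a uniformly random rearrangement of itself. There are at most $|\Omega|^m$ rearrangements, and the corresponding column of $v$ is one of them. The two columns therefore match with probability at least $|\Omega|^{-m}$. These events are independent over $E_0$. Since $D|V_0|=2|E_0|$, the expected number of consistent configurations is at least
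\[
Z^{|V_0|}\,|\Omega|^{-m|E_0|}\geq|\Omega|^{|E|}\Big(\rho\,(m+1)^{-|K|/m}\Big)^{|V|}.
\]
Some outcome $G$ has at least this many $K$-labellings. The lemma follows on letting $m$ and the girth of $G_0$ tend to infinity. \qed

\begin{remark}
Averaging over covers, instead of over all regular graphs, ensures that Lemma~\ref{lem:degrees} applies to whichever graph the averaging selects. For the related count of Eulerian orientations, Schrijver~\cite{Schrijver83} proved that the corresponding bound holds in every graph with even degrees.
\end{remark}

\section{Proof of Corollary~\ref{cor:numbers}}\label{sec:numbers}

We use the three multiset-union-free systems listed in~\cite[Section 3]{BNOWW} for $T=2,3,5$. An integer stands for its $k$-digit binary expansion, most significant digit first, so the complement of $x$ is $2^k-1-x$.

\subsection{Two Families}

The Mattas--\"Osterg{\aa}rd pair has $k=6$ and
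\begin{align*}
\m{H}_1&=\{3,4,7,10,14,17,21,27,32,36,42,49,56,59,60\},\\
\m{H}_2&=\{8,9,16,18,24,29,30,31,32,33,34,39,45,47,54,55\}.
\end{align*}
The unpaired members of $\m{H}_1$ are
\[
10=001010,\qquad 17=010001,\qquad 32=100000 .
\]
Each has weight $1$ under $w=(1,1,1,1,0,0)$. So we have a seed with $g=2$ and $s=\frac15$. In $\m{H}_2$, the members $8,9,16,18,32,33,34$ have weight $1$, the members $24,39$ have weight $2$, and the remaining seven have weight $3$.

Consequently, $\sum_i w(B_i)-2D$ is a sum of $J$ independent uniform signs, where $J$ is binomial with parameters $D$ and $\frac78$. Given $J$, this sum lies in $\{0,1\}$ with probability $\beta(J)$. Wallis' inequality $\beta(2i)\geq(\pi(i+\frac12))^{-1/2}$ and the identity $\beta(2i-1)=\beta(2i)$ show that
\[
\beta(j)\geq\sqrt{\frac{2}{\pi(j+2)}}\qquad\text{for all }j\geq0.
\]
The right side is convex in $j$. Take $D=88$, so that $\Expt J=77$. Jensen's inequality gives
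\[
\rho_{88}\geq\Expt\,\beta(J)\geq\sqrt{\frac{2}{79\pi}} .
\]
The first three terms of the binomial expansion give
\[
\Phi_{88}\big(\tfrac15\big)=\frac{87}{5}\Big(1+\frac{6}{7563}\Big)^{43}>17.4\cdot1.0346>18 .
\]
The pair in Theorem~\ref{thm:main} therefore satisfies
\begin{align*}
R_1&\geq\frac16\Big(\log15+\frac{1}{44}\log18\Big)>0.66694,\\
R_2&\geq\frac16\Big(4-\frac1{88}\log\frac{79\pi}{2}\Big)>0.65349 .
\end{align*}

\subsection{Three Families}

Here $k=6$ and
\begin{align*}
\m{H}_1&=\{3,4,7,24,27,28,32,35,36,56\},\\
\m{H}_2&=\{0,2,12,14,16,18,30,33,45,47,49,51,56,61,63\},\\
\m{H}_3&=\{9,21,42,54\}.
\end{align*}
Take $w=(1,0,1,1,0,1)$. The unpaired members $3,4,24,32$ have weight $1$, and every member of $\m{H}_3$ has weight $2$. This is a seed with $g=2$ and $s=\frac25$. In $\m{H}_2$, the members $0,2,16,18$ have weight $0$, the members $45,47,61,63$ have weight $4$, and the remaining seven have weight $2$.

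The integer variable $\frac12w(B_i)-1$ thus has characteristic function
\[
\varphi(\theta)=\frac{7+8\cos\theta}{15}\geq1-\frac{4\theta^2}{15}.
\]
Take $D=56$. We bound $\rho_{56}$ below by the probability that $56$ of these variables sum to zero. Since $\varphi^{56}\geq0$, we may restrict the inversion integral to $|\theta|\leq\sqrt{15}/2$. This gives
\[
\rho_{56}\geq\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\theta)^{56}\,d\theta
\geq\frac{\sqrt{15}}{4\pi}\int_{-1}^1(1-x^2)^{56}\,dx\geq\sqrt{\frac{5}{304\pi}} .
\]
In the last step, the integral equals $\sqrt\pi\,\Gamma(57)/\Gamma(57.5)$, which is at least $\sqrt{\pi/57}$ by the log-convexity of $\Gamma$. Bernoulli's inequality gives $\Phi_{56}(\frac25)>22.68$. Hence $(\Phi_{56}(\frac25)\rho_{56})^2>2.69$, and
\[
C_3\geq\frac16\log600+\frac1{336}\log2.69>1.5423 .
\]

\subsection{Five Families}

Here $k=4$ and
\begin{gather*}
\m{H}_1=\{0,4,11\},\qquad\m{H}_2=\{0,3,5,6,9,10,12,15\},\\
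\m{H}_3=\{1,14\},\qquad\m{H}_4=\{2,13\},\qquad\m{H}_5=\{7,8\}.
\end{gather*}
Take $w=(1,-1,1,1)$. The only unpaired member is $0$, and all members of $\m{H}_3,\m{H}_4,\m{H}_5$ have weight $1$. This is a seed with $g=2$ and $s=\frac13$. Half of $\m{H}_2$ has weight $0$ and half has weight $2$, so $\rho_D=\beta(D)$. For $D=36$,
\begin{equation}\label{eq:36}
\Phi_{36}\big(\tfrac13\big)=\frac{35}{3}\Big(\frac{1225}{1221}\Big)^{17}>12.3334,\qquad\beta(36)>0.13206 .
\end{equation}
The product exceeds $1.6287$, and so
\[
C_5\geq\frac14\log192+\frac1{72}\log1.6287>1.9060 .
\]
This completes the proof of Corollary~\ref{cor:numbers}. \qed

\begin{remark}
Lindstr\"om's pair $\{00,01,10\}$, $\{00,11\}$ with $w=(1,1)$ is also a seed with $s=\frac13$ and $\rho_D=\beta(D)$. By~\eqref{eq:36}, the pair $(0.89316,\,0.41886)$ is admissible. Thus a seed on two elements already gives a sum above $1.3120$, against $1.30366$ when each block lies in a single equation.
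\end{remark}

\section{Discussion}

The construction uses a freedom that a short code leaves unexploited: the unpaired members of $\m{H}_1$ could all be exchanged for their complements. When both options are allowed in every block, the only ambiguity in the sum is which option was taken. A weight condition on the second family resolves much of this ambiguity at low cost, and the graph lets every block serve two such conditions. Complementation served only to supply a second family of the same size as $\m{H}_1$ that is multiset-union-free with $\m{H}_2,\ldots,\m{H}_T$. Any other such family would do, provided the weight takes one value on $\m{M}$ and a different value on $\m{P}$.

Theorem~\ref{thm:main} also changes what makes a short code good. Besides its size, the fraction of unpaired members and the spread of the weights on $\m{H}_2$ now matter. For instance, suppose a seed pair on six elements has $s=\frac13$, and that the weight on $\m{H}_2$ takes two values at distance $g$ equally often. By~\eqref{eq:36}, it would improve Corollary~\ref{cor:numbers} as soon as $|\m{H}_1||\m{H}_2|\geq237$, although $240$ is attainable. We do not know whether such a seed exists.

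Another possibility is to place each block in three or more equations. The averaging in Lemma~\ref{lem:labellings} adapts to hypergraphs, but we do not have a strong enough counterpart of Lemma~\ref{lem:degrees} for them.

\end{document}
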